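# The Brill–Noether problem for stable bundles of slope less than 3 on a trigonal curve

Claude

*Autonomous unpublished manuscript*

## Introduction

In this paper $C$ is a smooth complex projective curve of genus $g\ge4$ with a morphism $\pi:C\to\mathbb P^1$ of degree 3. It is not assumed to be general.

The Brill–Noether problem asks when the locus $W_{n,d}^{k-1}$ of stable bundles of rank $n$ and degree $d$ with at least $k$ independent sections is non-empty. In the coordinates $\mu=d/n$ and $\lambda=k/n$, the upper boundary of the answer is the function
$$\Phi(\mu)=\sup\{h^0(E)/\operatorname{rk}E : E \text{ stable of slope }\mu\}.$$
Mercat [M-1], extending [B-G-N], solved the problem on every curve for $\mu<2$. For $0<\mu<2$ one has $\Phi(\mu)=1+(\mu-1)/g$. Slope 2 is treated in [M-2]. We continue up to slope 3 on trigonal curves of every genus, where the single line gives way to a much richer boundary.

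Let $J$ be the largest integer with $3J<g-1$, and put
$$\mu_j=\frac{2g-2-3j}{g-1-2j}\quad(0\le j\le J),\qquad \mu_{J+1}=3 .$$
Then $2=\mu_0<\dots<\mu_{J+1}=3$. For a fixed $j\le J$ put
$$p=j+1,\qquad \delta=2g-2-3j,\qquad m=g-2j\ge3,\qquad N=g^2-3gp+3p^2,$$
$$\Sigma(\mu)=1+\frac{\mu}{\delta},\qquad \Delta(\mu)=1+\frac{(g-p)\mu-g}{N}.$$
Formally, $p=0$ in $\Delta$ gives Mercat's line. The lines $\Sigma$ and $\Delta$ meet at the slope $\nu=\delta/(m-1-p/g)$.

Define $a_0=0$, $a_1=1$, $a_{i+1}=ma_i-a_{i-1}$, and
$$r_i=a_{i+1}-a_i,\qquad \sigma_i=\frac{\delta a_i}{r_i},\qquad \Gamma_i(\mu)=\frac{a_{i+1}r_i\,(\mu-\sigma_i+g-1)}{r_i^2(g-1)+1}.$$
The slopes $\sigma_1=\mu_j<\sigma_2<\cdots$ converge to the irrational number $\theta=\delta/(\xi-1)$, where $\xi=(m+\sqrt{m^2-4})/2$.

**Theorem.** *Let $\mu=d/n$ with $\mu_j\le\mu<\mu_{j+1}$.*

1. *Every semistable bundle $E$ of rank $n$ and degree $d$ satisfies $h^0(E)\le n\max(\Sigma(\mu),\Delta(\mu))$.*
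2. *If $\mu\ge\nu$, then $\Phi(\mu)=\Delta(\mu)$.*
3. *If $\theta<\mu\le\nu$, then $W^{k-1}_{n,d}\neq\emptyset$ if and only if $k\le n+d/\delta$. In particular $\Phi(\mu)=\Sigma(\mu)$.*
4. *If $\mu=\sigma_i\le\nu$, then $\Phi(\mu)=\Sigma(\mu)$.*
5. *If $\sigma_i<\mu<\sigma_{i+1}$ and $\mu<\nu$, then $\Phi(\mu)=\Gamma_i(\mu)$, provided that $j\le1$ or $r_i^2(\mu-\sigma_i)\le\frac{2g+1}{g+2}$.*

*In 2–5 the value $\Phi(\mu)$ is attained by a stable bundle.*

This determines $\Phi$ on all of $[2,3)$ when $g\le7$. For $g\ge8$ it determines $\Phi$ outside a union of intervals of total length less than $3/g$. The answer does not depend on the Maroni invariant. For $g\ge6$ it has infinitely many jumps, so no formula with finitely many linear pieces can be sharp at every slope.

Two things are not settled. On the intervals excluded in 5 we prove only the bound 1, and that no bundle attains it. Outside case 3 we find the optimal ratio $k/n$, but we do not decide every integer triple below it.

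**Chapter 1** fixes notation and recalls earlier work. **Chapter 2** proves the bound and classifies the stable bundles on $\Delta$ and $\Sigma$. The main point is that the kernel of the evaluation map, twisted by $K$, has an injective multiplication map over $\mathbb P^1$. **Chapter 3** treats the points under $\Sigma$ and proves 3 and 5.

## Chapter 1: The Brill–Noether problem

### A- Notation

**Bundles.** The *slopes* of a bundle are its Harder–Narasimhan slopes, and $\mu_{\max}$, $\mu_{\min}$ are the extreme ones. For a generated bundle $P$, we write $D(P)$ for the dual of the kernel of $H^0(P)\otimes\mathcal O\to P$. We write $\chi(E,F)=\hom(E,F)-\operatorname{ext}^1(E,F)$.

A bundle $E$ which is not stable has a *destabilizing sequence*
$$0\to E'\to E\to E''\to0,$$
in which $E'\ne0$ and $E''$ is stable of slope $\mu_{\min}(E)$. Then $\mu_{\min}(E')\ge\mu(E'')$ and $\mu(E')\ge\mu(E)\ge\mu(E'')$.

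**Pairs.** A *pair* of type $(n,d,k)$ is a bundle $E$ of rank $n$ and degree $d$ with a subspace $V\subset H^0(E)$ of dimension $k$. We define $M$, $R$ and $G$ by
$$0\to M\to V\otimes\mathcal O\to E\to R\to0,\qquad G=M\otimes K .$$
The slopes of $M$ are negative, since $M$ is a subsheaf of a trivial bundle and has no sections. A destabilizing sequence induces pairs with $V'=V\cap H^0(E')$ and $V''=V/V'$, and an exact sequence
$$0\to M'\to M\to M''\to R'\to R\to R''\to0.\tag{1}$$

**The curve.** Put $T=\pi^*\mathcal O(1)$, $L_i=K\otimes T^{-i}$ and $L=L_j$. Let $U$ be the kernel of the trace $\pi_*K\to\mathcal O(-2)$. It has rank 2 and degree $g-2$, and $H^0(U(-i))=H^0(L_i)$ for $i\ge0$. In particular $\pi^*U\to K$ is onto.

By Maroni's bound (see [M-S]), both summands of $U$ have degree at least $(g-4)/3$, hence at least $J$. Thus $L$ is generated, of degree $\delta$, with $m$ sections. Moreover $h^0(L_i)=g-2i$ and $h^0(T^i)=i+1$ for $0\le i\le J+1$.

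We measure the position of a type by the additive functions
$$\eta=d-\delta(k-n),\qquad \varepsilon=(g-p)d-gn-N(k-n).$$
They are non-negative exactly on or under $\Sigma$ and $\Delta$ respectively. With $c=g(m-1)-p=\delta(g-p)-N>0$, we have
$$\delta\varepsilon=N\eta+c(d-\nu n),\qquad \eta=\deg(R\otimes L)-\deg(M\otimes L).\tag{2}$$
If $R=0$, Riemann–Roch also gives
$$\varepsilon=\big[p\,\chi(G\otimes L)-g\,h^0(G)\big]+g\big[h^0(M^*)-k\big].\tag{3}$$

**Kronecker modules.** A *module* of dimension $(l,k)$ is a linear map $A\otimes H^0(L)^*\to V$ with $\dim A=l$ and $\dim V=k$. Equivalently, it is a map $A\otimes L^{-1}\to V\otimes\mathcal O$. It is *stable* if $l'k<lk'$ for every proper non-zero submodule. The Euler form is $ll'+kk'-mlk'$, and we put $q(l,k)=l^2+k^2-mlk$. A pair defines the module $(\operatorname{Hom}(L^{-1},M),V)$.

We use the following standard facts ([Ka], [Dr], [A-R-S, Ch. VIII]).

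- The indecomposable modules with $k>\xi l$ are the preprojective modules $\kappa_i$ ($i\ge0$), of dimension $(a_i,a_{i+1})$.
- Each $\kappa_i$ is stable, and $q(a_i,a_{i+1})=1$.
- $\operatorname{Ext}^1(\kappa_i,\kappa)=0$ if $\kappa$ has no preprojective summand.

Finally, $\nu=\delta/(m-1-p/g)$, $\theta=\delta/(m-1-1/\xi)$ and $q(p,g)=p^2-g(p-1)(g-2p)$. Hence $\theta<\nu$ for $j\ge1$, while $\nu=\sigma_2$ for $j=0$.

### B- Survey of known results

Call a stable bundle $F$ of slope in $(0,2)$ *extremal* if $g\,h^0(F)=\chi(F\otimes K)$, that is, if it lies on Mercat's line.

**B-1 Theorem** ([B-G-N], [M-1]). *Let $0<d<2n$ and $k\ge1$. Then $W_{n,d}^{k-1}\ne\emptyset$ if and only if $k\le n+(d-n)/g$, except that the locus is empty when $n=d=k\ge2$. An extremal bundle $F$ of slope $t>1$ is of the form $D(B)$, with $B$ stable of slope $gt/(t-1)$, and $H^0(F)=H^0(B)^*$.*

In particular, extremal bundles exist at every rational slope in $(0,2)$. Those of slope 1 are the bundles $\mathcal O(x)$.

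Above slope 2, existence results obtained by twisting are in [B-M-N-O]. The closest work is that of Lange and Newstead in genus 4, 5 and 6 [L-N-1, 2, 3].

- On any non-hyperelliptic curve they prove $\lambda\le1+(\mu-1)/(g-1)$ for $2<\mu<2+\frac1{g-2}$. They also construct stable elementary transformations of $D(K)^{\oplus r}$, which Chapter 3 generalizes.
- In genus 4 they find stable bundles at certain points of our line $\Delta$.
- For trigonal curves of genus 6 their bound near slope 3 is $\lambda\le\frac56+\frac{5}{18}\mu$. Our theorem gives $\Phi(\mu)=\frac12+\frac\mu3$ on $[\frac{21}8,3)$.

The function $\Phi$ also governs the stability conditions of [F-N]. The passage from $E$ to $M\otimes K$ is the sheaf part of the Serre functor computed in [A-K] and [F-N].

Bundles defined by Kronecker modules are classical on projective space, as Steiner and Fibonacci bundles ([Dr], [Br], [Hu]). They are extremal for the Brill–Noether problem on $\mathbb P^2$ [C-H-R]. The idea of bounding stable bundles by their Euler characteristic against rigid ones comes from [D-LP].

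## Chapter 2: The lines Σ and Δ

### A- Non-existence of stable bundles

**A-1 Theorem.** *A semistable bundle $E$ of rank $n$ and slope $0\le\mu<\mu_{j+1}$ satisfies $h^0(E)\le n\max(\Sigma(\mu),\Delta(\mu))$.*

We shall need a version whose hypothesis passes to subbundles. For a bundle $G$, let $Z(G)\subset\pi_*G$ be the sum of the summands of non-negative degree. Call $G$ *admissible* (for the index $j$) if $\operatorname{Hom}(T^{j+1},G)=0$ and the multiplication
$$Z(G)\otimes U\to\pi_*(G\otimes K)$$
is injective. Subsheaves of admissible bundles are admissible. Theorem A-1 follows from A-2 and A-5 below.

**A-2 Proposition.** *Let $(E,V)$ be a pair with $G$ admissible and $\mu_{\min}(E)\ge0$.*

*(i) If $\mu_{\max}(E)\le\nu$, then the slopes of $M$ are at most $-\delta$, and $\eta\ge0$.*

*(ii) If $\mu_{\min}(E)>\nu$, then $\varepsilon\ge0$. If equality holds, then $R=0$, $V^*=H^0(M^*)$, and $F=M\otimes L$ has positive slopes and satisfies $g\,h^0(F)=\chi(F\otimes K)$.*

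**A-3 Lemma.** *If $G$ is admissible, then $g\,h^0(G)\le p\,h^0(G\otimes L)$. Equality forces $Z(G)=\mathcal O(j)^w$ with $gw=h^0(G\otimes L)$.*

*Proof.* Write $Z(G)=\bigoplus\mathcal O(j-b_s)$ with $0\le b_s\le j$. Then $h^0(G)=\sum(p-b_s)$, and
$$h^0(G\otimes L)\ge\chi(Z(G)\otimes U(-j))=\sum(g-2b_s).$$
Both claims follow from $g>2p$. ♦

The next construction is in the spirit of Butler's [Bu].

**A-4 Lemma.** *Let $M_1\subset M$ be a non-zero subbundle such that all slopes of $M/M_1$ are negative. Let $V_1\subset V$ be minimal with $M_1\subset V_1\otimes\mathcal O$, and put $E_1=(V_1\otimes\mathcal O)/M_1$.*

*(a) We have $\mu_{\max}(E_1)\le\mu_{\max}(E)$. If $E$ is stable and $\mu(E_1)\ge\mu(E)$, then $M_1=M$ and $V_1=V$.*

*(b) If $G$ is admissible and $\operatorname{Hom}(M_1,L^{-1})=0$, then $\varepsilon(E_1,V_1)\ge0$.*

*Proof.* The kernel of $E_1\to E$ embeds in $M/M_1$, so it has negative slopes. This gives the inequality in (a). In the second situation of (a), it shows that $E_1\to E$ is an isomorphism. Then $\deg M_1=\deg M$, so $M_1=M$, and $V_1=V$ by comparing ranks.

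By minimality, $V_1^*$ is the image of $V^*$ in $H^0(M_1^*)$. The hypothesis of (b) says that $H^1(M_1\otimes K\otimes L)=0$. So (b) follows from (3) and A-3. ♦

*Proof of A-2.* Let $M_1\subset M$ be the step of the Harder–Narasimhan filtration formed by the slopes $>-\delta$. If $M_1\neq0$, then $\varepsilon_1\ge0>\eta_1$ by A-4(b) and (2), and therefore $\mu(E_1)>\nu$.

In case (i), A-4(a) now forces $M_1=0$. Since $R$ is a quotient of $E$, formula (2) gives $\eta\ge0$.

In case (ii), let $(n_2,d_2,k_2)$ be the type of $(E,V)$ minus that of $(E_1,V_1)$. We take $E_1=0$ and $V_1=0$ if $M_1=0$. Then
$$\eta_2=\deg(R\otimes L)-\deg((M/M_1)\otimes L)\ge0 .$$
The class $(n_2,d_2)$ is that of the cokernel of $E_1\to E$ minus that of its kernel. The cokernel is a quotient of $E$, and the kernel has negative slopes. Hence $d_2-\nu n_2\ge0$, with equality only if $E_1\simeq E$. By (2), $\varepsilon=\varepsilon_1+\varepsilon_2\ge0$.

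If $\varepsilon=0$, then $E_1\simeq E$ and $0\le\eta_2=-\delta k_2$. So $V_1=V$ and $M_1=M$. The remaining assertions follow from (3) and A-3. ♦

**A-5 Lemma.** *If $\mu_{\max}(E)<\mu_{j+1}$, then $G$ is admissible.*

*Proof.* Put $Z=Z(G)$. Since $\mu_{\max}(E)<3$, no non-zero section of $E$ vanishes on a fibre of $\pi$. Since $Z$ is generated by sections, the inclusion $Z\subset V\otimes\pi_*K$ lands in $V\otimes U$.

Take a general fibre $x_1+x_2+x_3$ and trivialize $K$ near it by a form from $\mathbb P^1$. The fibre of $U$ consists of the triples of scalars with sum zero. The fibre of $Z$ consists of certain triples $(v_1,v_2,v_3)\in V^3$ with sum zero and $v_s(x_s)=0$.

Suppose that $z\otimes(1,0,-1)+z'\otimes(0,1,-1)$ multiplies to zero. Then $z=(0,v,-v)$ and $z'=(-v,0,v)$ for some $v\in V$. This $v$ vanishes at all three points, so $v=0$. The multiplication is therefore injective.

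Now suppose that the largest $i$ with $\operatorname{Hom}(T^i,G)\ne0$ satisfies $i>j$. A non-zero map $\mathcal O(i)\to Z\subset V\otimes U$ gives a non-zero map $U^*(i)\to V\otimes\mathcal O\subset\pi_*E$. Its adjoint $\pi^*U^*(i)\to E$ kills the line subbundle $K^{-1}\otimes T^i$. The quotient has degree $3i-g+4$, which must be less than 3. So $i\le J$, and $G$ is admissible for the index $i$.

Apply A-4, with the index $i$, to a stable subbundle $M_1\subset M$ of maximal slope. This slope is at least $-\deg L_i$.

- If $M_1\simeq L_i^{-1}$, then $\dim V_1\le g-2i$, so $\mu(E_1)\ge\mu_i$.
- Otherwise $\operatorname{Hom}(M_1,L_i^{-1})=0$, so $\varepsilon_1\ge0\ge\eta_1$. By (2), $\mu(E_1)$ is at least the slope $\nu$ of index $i$, which exceeds $\mu_i$.

Both cases contradict $\mu(E_1)\le\mu_{\max}(E)<\mu_{j+1}\le\mu_i$. ♦

**A-6 Corollary.** *A semistable bundle with $2n\le d<3n$ satisfies*
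$$h^0(E)\le n+\frac{2d-3n}{g-1}.$$
*For given $(n,d)$, this bound and A-1 also hold on a general curve of genus $g$.*

*Proof.* This line meets $\Sigma$ at $\mu_j<\nu$. It is at least as steep as $\Sigma$, and also as $\Delta$, because
$$2N-(g-1)(g-p)=(g-2p)(g-3p)+g-p\ge0.$$
Semistable bundles with $k$ sections specialize from the general curve to every smooth curve [M-1, Chap. 1, B-3], which gives the last assertion. ♦

### B- The points of the line Δ

Consider a pair with $R=0$ and $\varepsilon=0$, and put $t=\mu(M\otimes L)$. Its slope is
$$f(t)=\frac{g(\delta-t)}{c-(g-p)t}.$$
The function $f$ is increasing on $[0,2]$, and $f(0)=\nu$.

If $3p\ge g$, then $f(1)=(\delta-1)/(m-2)\ge3$. If $3p\le g-1$, put $t_1=(2g+1)/(g+1)$. Then
$$f(t_1)=\frac{(g+1)(\delta-3)+(g+2)}{(g+1)(m-3)+(p+1)}\ge\mu_{j+1},$$
because $(\delta-3)/(m-3)=\mu_{j+1}$ and $(g+2)/(p+1)\ge3$.

Thus every rational $\mu\in(\nu,\mu_{j+1})$ equals $f(t)$ for a unique rational $t\in(0,t_1)$. Moreover $t\ge1$ occurs only if $3p\le g-1$.

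**B-1 Theorem.** *Let $\nu<\mu=f(t)<\mu_{j+1}$. The map $F\mapsto D(L\otimes F^*)$ is a bijection from the extremal bundles of slope $t$ to the stable bundles of slope $\mu$ on $\Delta$.*

With Theorem B-1 of Chapter 1, this proves part 2 of the Theorem for $\mu>\nu$.

**B-2 Lemma.** *For $F$ extremal of slope $t$, the map $H^0(F)\otimes U\to\pi_*(F\otimes K)$ is injective, and $H^0(F\otimes T^p)=H^0(F)\otimes H^0(T^p)$.*

*Proof.* Put $w=h^0(F)$, and let $U'$ be the sum of the non-negative summands of $U(-p)$. We first claim that, if $3p\le g-1$, the map $\pi^*U'\to L_p$ is onto, with kernel zero or a line bundle of degree at least $-3$.

If $U'=U(-p)$, the map is onto and its kernel has degree $g-4-3p$. Otherwise Maroni's bound forces $g=3p+1$ and $U=\mathcal O(p-1)\oplus\mathcal O(2p)$. Then $\pi^*U'=T^p\to L_p$ is a non-zero map between line bundles of equal degree. This proves the claim.

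*Suppose $t\le1$.* The evaluation $\mathcal O^w\to F$ is injective. Its cokernel $Q$ is locally free if $t<1$, and is $\mathcal O_x$ if $t=1$. The first assertion follows, and $H^0(K)^w=H^0(F\otimes K)$ by dimension.

Choose $0\ne s\in H^0(L_p)$, with $s(x)\neq0$ if $t=1$. Multiplication by $s$ is injective on $Q\otimes T^p$. The product of $s$ with any section of $F\otimes T^p$ lies in $K^{\oplus w}$. So that section lies in $(T^p)^{\oplus w}$.

*Suppose $t>1$.* There is an exact sequence
$$0\to B^*\to H^0(B)^*\otimes\mathcal O\to F\to0$$
with $B$ stable, and $\mu(B)>2g+1$ because $t<t_1$. Thus $H^1(B\otimes T^{-1})=0$, so $\pi_*B$ is generated.

The kernel in the first assertion equals the kernel of $\pi_*(B^*\otimes K)\to H^0(B)^*\otimes\mathcal O(-2)$. By duality for $\pi$, this map is the twisted transpose of the evaluation map of $\pi_*B$. It is therefore injective.

By Serre duality, the second assertion follows if $H^0(B)\otimes H^0(L_p)\to H^0(B\otimes L_p)$ is onto. This map is the composite
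$$H^0(\pi_*B)\otimes H^0(U')\to H^0(\pi_*B\otimes U')\to H^0(B\otimes L_p).$$
The first arrow is onto because both bundles on $\mathbb P^1$ are generated. The second is onto by the claim, since $\mu(B)-3>2g-2$. ♦

*Proof of B-1.* **Construction.** Put $G=F\otimes T^j$ and $P=L\otimes F^*=K\otimes G^*$. By B-2, $Z(G)=\mathcal O(j)^w$ and $G$ is admissible.

Let $y\in C$. Choose a basis $s_0,s_1$ of $H^0(T)$ with $\operatorname{div}s_0=y+y'+y''$. By B-2, a section of $G(y)$ is an expression $\sum f_is_0^is_1^{p-i}$, with $f_i\in H^0(F)$, which vanishes on $y'+y''$. Then $f_0$ vanishes on $y'+y''$, so $f_0=0$ because $t<2$. Hence $h^0(G(y))=h^0(G)$ for all $y$, and $P$ is generated.

Put $E=D(P)$ and $V=H^0(P)^*$. This pair has $R=0$, $M=P^*$ and $H^0(E^*)=0$. By (3) it has $\varepsilon=0$, so its slope is $\mu$.

**Stability.** Suppose $E$ has a destabilizing sequence. The map $M\to M''$ is non-zero, since otherwise the non-zero map $V\otimes\mathcal O\to V''\otimes\mathcal O$ would factor through $E$. So $\mu_{\max}(M'')\ge\mu(M)>-\delta$. By A-5 and A-2(i), $\mu(E'')>\nu$.

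Now A-2(ii) applies to $E''$. It also applies to $E'$, because $G'\subset G$ is admissible and $\mu_{\min}(E')>\nu$. As $\varepsilon'+\varepsilon''=0$, both terms vanish. Thus $R'=0$ and $\mu(E')=f(t')$, where $t'=\mu(M'\otimes L)>0$. But $M'$ is a proper subsheaf of the stable bundle $M$. So $t'<t$ and $\mu(E')<\mu$, a contradiction.

Hence $E$ is stable, and $V=H^0(E)$ by A-1. In particular $E$ determines $F$.

**Surjectivity.** Let $E$ be stable of slope $\mu$ on $\Delta$, with $V=H^0(E)$. By A-2(ii), it remains only to show that $M$ is stable. Let $M_1\subset M$ be a stable subbundle of maximal slope. By A-4(b),
$$\frac g{\mu(E_1)}\le g-p-\frac N{\mu(M_1^*)}\le g-p-\frac N{\mu(M^*)}=\frac g\mu .$$
So $M_1=M$ by A-4(a). ♦

### C- The points of the line Σ

**C-1 Theorem.** *Let $0<\mu\le\nu$ and $\mu<\mu_{j+1}$. Consider a stable module of dimension $(l,k)$ with $\delta l/(k-l)=\mu$. The cokernel of $A\otimes L^{-1}\to V\otimes\mathcal O$ is a stable bundle of slope $\mu$ on $\Sigma$. If $\mu<\nu$, every stable bundle of slope $\mu$ on $\Sigma$ comes from a unique stable module.*

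Applied to $\kappa_i$, this proves part 4 of the Theorem, and part 2 at $\mu=\nu$ when $j=0$. It also shows that for $0<\mu<\min(\theta,\nu)$ the line $\Sigma$ is attained only at the slopes $\sigma_i$.

**C-2 Lemma.** *Suppose that $A\otimes L^{-1}\subset V\otimes\mathcal O$ is a subbundle, with quotient $S$. Let $E\supset S$ be a bundle with $E/S$ of finite length $e<\delta$. Assume $\mu(E)\le\nu$ and $\mu(E)<\mu_{j+1}$. Then, in any destabilizing sequence of $E$, the sheaf $E'\cap S$ is the cokernel defined by a submodule $(A',V')$.*

*Proof.* Since $V$ generates $E$ generically, $\mu(E'')\ge0$. By A-5 and A-2(i), the slopes of $M''$ are at most $-\delta$. Hence $(M/M')\otimes L$ is a generated bundle without positive slopes, so it is trivial. Therefore $M'=A'\otimes L^{-1}$ for a subspace $A'\subset A$.

It follows also that $M''/(M/M')$ is torsion-free with slopes at most $-\delta$. By (1), this sheaf is the kernel of $R'\to R=E/S$. If it were non-zero, we would have $\deg R'\le e-\delta<0$, which is impossible for a quotient of $E'$. So $R'\subset R$, which means that $V'$ generates $E'\cap S$. ♦

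*Proof of C-1.* Suppose a non-zero element of $A$ is killed at some point of $C$. It then generates a submodule of dimension $(1,k')$ with $k'\le m-1$. This contradicts stability, since $k/l=1+\delta/\mu>m-1$. So the cokernel is a bundle of slope $\mu$. Proper submodules give smaller slopes, so it is stable by C-2 with $e=0$. By A-1 it has exactly $k$ sections, and therefore it determines the module.

Conversely, let $E$ be stable on $\Sigma$ with $\mu<\nu$, and take $V=H^0(E)$. By A-2(i) and (2), $R=0$ and $M\otimes L$ is semistable of degree 0. Let $l$ be its rank, and put $b=\hom(M,L^{-1})$. The natural map $M\to(L^{-1})^{\oplus b}$ is onto. Suppose that its kernel $M_1$ is non-zero.

We have $h^0(G\otimes L)=l(g-1)+b$. So A-3 and Riemann–Roch give
$$h^0(M^*)\le lm-\tfrac pg(l-b).$$
The space $V_1^*$ lies in the image of $H^0(M^*)\to H^0(M_1^*)$, and the kernel of this map has dimension $bm$. Hence $\dim V_1\le(l-b)(m-p/g)$, and so $\mu(E_1)\ge\nu$. This contradicts A-4(a).

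Thus $M=(L^{-1})^{\oplus l}$, and $E$ comes from a module. That module is stable by A-4(a). ♦

**C-3 Remark.** The module $\kappa_1$ gives $D(L)$, whose Brill–Noether number $-j(g-2j-2)$ is negative for $j\ge1$. So Mercat's assertion that all components have the expected dimension does not extend to this range.

## Chapter 3: Stable bundles under the line Σ

### A- Slopes greater than θ

**A-1 Theorem.** *Let $\theta<\mu=d/n\le\nu$ and $\mu<\mu_{j+1}$. Then $W^{k-1}_{n,d}\ne\emptyset$ if and only if $k\le n+d/\delta$.*

This is part 3 of the Theorem. It also gives part 2 at $\mu=\nu$ when $j\ge1$.

*Proof.* Necessity was proved in Chapter 2. For existence, write $d=\delta l+e$ with $0\le e<\delta$, and put $k=n+l$.

Fix distinct points $x_1,\dots,x_e$. Choose a general module $\zeta$ of dimension $(l,k)$ and general vectors $v_1,\dots,v_e\in V$. Since $L$ is generated and $k>l$, the module defines a bundle $S$ of rank $n$. Let $E\supset S$ be the elementary transformation which allows a simple pole at each $x_s$ in the direction $v_s(x_s)$. It has degree $d$ and at least $k$ sections.

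Suppose $E$ has a destabilizing sequence. By C-2 of Chapter 2, $E'\cap S$ comes from a submodule $(A',V')$. Let $(l',k')$ be its dimension and $(l'',k'')$ that of the quotient module. Then $E'$ and $E''$ have ranks $n'=k'-l'$ and $n''=k''-l''$.

The sheaf $E'/(E'\cap S)$ is supported at $e'$ of the points $x_s$. At each of these, $v_s$ lies in $V'+\zeta_{x_s}(A)$, a subspace of codimension at least $n''$.

The choice of $(A',V')$ depends on $l'l''+k'k''$ parameters. Being a submodule imposes $ml'k''$ independent linear conditions on $\zeta$. There are finitely many possible numerical invariants, and our data are general. Therefore
$$\chi:=l'l''+k'k''-ml'k''-e'n''\ge0 .$$

Put $y=\mu/\delta$, $y''=l''/n''$ and $\beta=m-1+(m-2)y''$. We have $y''\le y$, because $\mu(E'')\le\mu$. We have $(m-2)y<1$, because $\mu\le\nu$. Hence $\beta<m\le\delta$. Since $\delta l'+e'\ge\mu n'$, it follows that
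$$\frac{\chi}{n'n''}=1+y''-\frac{\beta l'+e'}{n'}\le1+y''-\beta y\le1-(m-2)y-(m-2)y^2=q(y,1+y).$$
The last term is negative because $\mu>\theta$. This contradiction shows that $E$ is stable. ♦

### B- Slopes between two consecutive $\sigma_i$

**B-1 Theorem.** *Under the hypotheses of part 5 of the Theorem, $\Phi(\mu)=\Gamma_i(\mu)$, and this value is attained.*

Let $S$ be the stable bundle defined by $\kappa_i$. Write $\sigma=\sigma_i$, $r=r_i$ and $(a^-,a,a^+)=(a_{i-1},a_i,a_{i+1})$. Then $S$ has rank $r$, slope $\sigma$ and $a^+$ sections. Put
$$\gamma=r^2(g-1)+1,\qquad \alpha=a^+-2a>0,\qquad s_0=a(\alpha j-a^-)/a^+ .$$
We have $\alpha j-a^-=pa^+-ga$. So Riemann–Roch and $q(a,a^+)=1$ give
$$h^1(S)=\gamma/a^++s_0.\tag{4}$$
If $j=0$, then $i=1$ and $s_0=0$.

Define $z$ by $1/(\mu-\sigma)=r^2+\gamma z$. For $j\ge2$, the hypothesis gives $z>-1/(2g+1)$. For $j\le1$, we have $\sigma_{i+1}-\sigma=\delta/(rr_{i+1})\le2/r^2$, because $2r_{i+1}-\delta r=(2-j)r-2r_{i-1}\ge0$. So in all cases
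$$z>-1/(2g-2).\tag{5}$$

The upper bound in B-1 is the following statement.

**B-2 Proposition.** *Let $E\not\simeq S$ be stable, with slope in $[\sigma,\mu]$. Then $\gamma\,h^0(E)\le-a^+\chi(E,S)$. Moreover $\operatorname{Hom}(S,E)\otimes H^0(S)\to H^0(E)$ is injective.*

**B-3 Lemma.** *If $G$ is admissible and $Z(G)=\bigoplus\mathcal O(t_s)$, then*
$$\hom(S,G)=\sum_{t_s\ge1}(\alpha t_s-a^-).$$

*Proof.* The space $\operatorname{Hom}(S,G)$ is the kernel of $H^0(G)^{a^+}\to H^0(G\otimes L)^a$. This map factors through $H^0(Z(G)\otimes U(-j))^a$, which injects into the target. So the kernel depends only on $Z(G)$, and additively. Hence $\hom(S,G)=\sum\hom(S,T^{t_s})$. Also $\operatorname{Hom}(S,\mathcal O)=0$.

For $1\le t\le j$, the module $\kappa$ of the pair $(T^t,H^0(T^t))$ has first space $H^0(L_{j+1})\otimes H^0(T^{t-1})$. Its dimension is $((m-2)t,\,t+1)$. It is the sum of the submodules of dimension $(1,2)$ generated by pure tensors. By stability, these have no non-zero map to a preprojective module. So $\kappa$ has no preprojective summand. Therefore $\hom(S,T^t)=\hom(\kappa_i,\kappa)$ is given by the Euler form, and equals $\alpha t-a^-$. ♦

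In particular $\alpha\ge a^-$ when $j\ge1$.

*Proof of B-2.* Let $V\subset H^0(E)$, and let $(x,k)$ be the dimension of the module of $(E,V)$. The slopes of $M$ are at most $-\delta$. So $(L^{-1})^{\oplus x}$ is a subbundle of $M$, and the quotient again has slopes at most $-\delta$.

By A-4(a) of Chapter 2, every submodule $(x',k')$ satisfies $\delta x'\le\mu(k'-x')$. Hence the module is a sum of copies of $\kappa_0,\dots,\kappa_i$. This gives $a^+x\le ak$. Taking $V=H^0(E)$ gives the injectivity, since $\operatorname{Hom}(\kappa_i,\kappa_{i'})=0$ for $i'<i$.

Put $\tau=-\chi(E,S)-\gamma k/a^+$. We must show that $\tau\ge0$. Tensor the evaluation sequence by $S^*\otimes K$ and take sections. Since $\operatorname{Hom}(E,S)=0$, we get
$$k\,h^1(S)\le\hom(S,G)-\chi(E,S).$$
By (4), this reads
$$\tau\ge s_0k-\hom(S,G).\tag{6}$$
If $j\le1$, Lemma B-3 gives $\hom(S,G)=x(\alpha j-a^-)\le s_0k$, and we are done.

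**Now let $j\ge2$.** For a bundle $H$, put $\Lambda(H)=\frac\alpha3\deg H-a^-\operatorname{rk}H$. For a type, put
$$\Lambda(n,d,k)=(\alpha j-a^-)(k-n)-\tfrac\alpha3\eta .$$
For a pair with $R=0$, this equals $\Lambda(G)$.

Let $s\ge s_0$ be the least number such that $\Lambda\le sk$ for all pairs whose bundle is stable of slope in $[0,\mu]$. It exists because these pairs have $\eta\ge0$. By additivity, $\Lambda\le sk$ for every pair whose slopes lie in $[0,\mu]$.

*We claim that $\hom(S,G)\le sk$.* Let $Z_1$ be the sum of the positive summands of $Z(G)$. Let $H$ and $G_0$ be the kernel and image of $\pi^*Z_1\to G$. By admissibility, $\pi_*(H\otimes K)$ meets $Z_1\otimes U$ trivially, so it embeds in $Z_1(-2)$. Therefore $H^0(H\otimes L)=0$. As $\delta>g-1$, this forces $\deg H\le0$. With B-3 we obtain
$$\hom(S,G)=\Lambda(\pi^*Z_1)\le\Lambda(G_0).$$
The maximum of $\Lambda$ on subsheaves of $G$ is reached at a Harder–Narasimhan step $M_1\otimes K$. If $M_1=0$, the claim follows. Otherwise, by A-4(a) of Chapter 2, the pair $(E_1,V_1)$ has slopes in $[0,\mu]$. So $\Lambda(M_1\otimes K)\le s\dim V_1\le sk$, which proves the claim.

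By (6), we now have $\tau\ge-(s-s_0)k$. *It remains to prove that $s=s_0$.*

A stable pair of slope in $[0,\sigma]$ has $\eta\ge0$. Hence $k-n\le ak/a^+$ and $\Lambda\le s_0k$.

For a stable pair of slope in $(\sigma,\mu]$, put
$$u=d-\sigma n,\qquad b=n-rk/a^+,\qquad y=2g-2+\sigma-3a^-/\alpha .$$
Then $0<y<2g+1$, and direct substitution gives
$$r\tau=r^2u+\gamma b-n,\qquad \Lambda-s_0k=-\tfrac\alpha3(u+yb).$$
The slope is at most $\mu$, so $n\ge(r^2+\gamma z)u$. Thus $b\ge zu+r\tau/\gamma$. Since $1+yz\ge0$, we get
$$\Lambda-s_0k\le-\frac{\alpha yr}{3\gamma}\,\tau\le\frac{\alpha yr}{3\gamma}\,(s-s_0)k .$$
The constant $\alpha yr/3\gamma$ is less than 1, because $\alpha<r$ and $y<3(g-1)$. The minimality of $s$ now forces $s=s_0$. ♦

*Proof of B-1.* We construct a stable bundle attaining the bound. The constructions are those of [B-G-N] and [M-1], with $S$ in place of $\mathcal O$.

We shall use the following computation. Suppose a sheaf has class $w[S]+\beta$, where $w=-\chi(\beta,S)$. Equivalently, its Euler characteristic against $S$ is $-\gamma w$. Put $b=\operatorname{rk}\beta$ and $u=\deg\beta-\sigma b$, and assume $u>0$. Then the sheaf has rank $r^2u+\gamma b$ and slope
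$$\sigma+\frac1{r^2+\gamma b/u}.\tag{7}$$

**Construction for $z\ge0$.** Let $B$ be stable of slope $\sigma+1/z$, or $B=\mathcal O_x$ if $z=0$. Take the universal extension
$$0\to S^w\to E\to B\to0,\qquad w=\operatorname{ext}^1(B,S)=-\chi(B,S).$$

**Construction for $z<0$.** Let $B$ be a general stable bundle of slope $\sigma+1/z$. By (5), $\mu(B\otimes K)<\sigma<g-1$. A general stable bundle of slope at most $g-1$ has no sections [La], so $H^0(B\otimes K)=0$.

A non-zero quotient bundle of $S$ has more sections than its rank, so it has a section vanishing at any given point. Hence $\operatorname{Hom}(S,B\otimes K(x))=0$ for every $x$. Thus $B^*\otimes S$ is generated and has no $H^1$. The universal map gives an exact sequence of bundles
$$0\to B\to S^w\to E\to0,\qquad w=\hom(B,S)=\chi(B,S).$$

In both cases $E$ is a bundle, and its slope is $\mu$ by (7). It satisfies
$$\operatorname{Hom}(E,S)=0,\qquad -\chi(E,S)=\gamma w,\qquad h^0(E)\ge a^+w.$$
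So it attains the bound once it is known to be stable.

**Stability.** Suppose $E$ has a destabilizing sequence. By construction $\mu(E'')\ge\sigma$. Equality would give $E''\simeq S$, so $\mu(E'')>\sigma$. In particular $\operatorname{Hom}(E',S)=0$.

In the given $w$-dimensional space of maps $S\to E$, consider the subspace of those landing in $E'$. Let $w'$ be its dimension, and put $w''=w-w'$.

By B-2, $H^0(S)^{w''}$ injects into $H^0(E'')$, and $\gamma w''\le-\chi(E'',S)$.

The kernel of $S^{w'}\to E'$ is zero if $z\ge0$, and lies in $B$ if $z<0$. So $\operatorname{Hom}(S,S^{w'}\otimes K)$ injects into $\operatorname{Hom}(S,E'\otimes K)$. By Serre duality, $\gamma w'\le-\chi(E',S)$.

The sum of these two inequalities is an equality, so both are equalities. Hence (7) applies to $E'$ and to $E''$.

*Case $z\ge0$.* Here $\mu\le\sigma+1/r^2$. The image of $S^{w''}\to E''$ has at least $a^+w''$ sections. Its stable factors have slopes in $[\sigma,\mu]$. By B-2, each has at most $a^+/r$ sections per unit of rank. So the image has rank $rw''$, and the map is injective.

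It follows that $B'=E'/S^{w'}$ is a subsheaf of $B$. It is non-zero and proper, because $E'$ and $E''$ have slopes greater than $\sigma$. This is impossible if $z=0$. If $z>0$, then $\mu(B')<\mu(B)$, and (7) gives $\mu(E')<\mu$, a contradiction.

*Case $z<0$.* The map $S^{w''}\to E''$ is onto with non-zero kernel. By (7), $\mu(E'')>\sigma+1/r^2$.

Let $B'\subset B$ and $Q$ be the kernel and cokernel of $S^{w'}\to E'$. We have $\operatorname{Ext}^1(B',S)=0$, since $\operatorname{Ext}^1(B,S)=0$. So the equality for $E'$ reads
$$w'=\hom(B',S)-\chi(Q,S).$$

Suppose $Q\neq0$. Then $w_1=-\chi(Q,S)$ is positive, and $B'$ lies in a direct summand $S^{w'-w_1}$ of $S^{w'}$. The quotient of $E'$ by the image of this summand is an extension of $Q$ by $S^{w_1}$. By (7), its slope is at most $\sigma+1/r^2$. This contradicts $\mu_{\min}(E')\ge\mu(E'')$.

So $Q=0$ and $E'=S^{w'}/B'$. As before, $B'$ is a non-zero proper subsheaf of $B$. Thus $\mu(B')<\mu(B)$, and (7) gives $\mu(E')<\mu$, again a contradiction. ♦

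This completes the proof of the Theorem.

**B-4 Remark (the slopes not covered).** These occur only for $2\le j\le J$, hence only for $g\ge8$. We have
$$r_i^2(\sigma_{i+1}-\sigma_i)=\delta r_i/r_{i+1}<\mu_j<3.$$
So part 5 covers at least the left half of each interval $(\sigma_i,\sigma_{i+1})$. The interval $[\mu_j,\min(\theta,3)]$ has length at most $3/(\xi(m-1))<3/(m(m-2))$. Summing over $m=g-2j\ge(g+4)/3$, the slopes not covered have total length less than $9/(4g-8)\le3/g$.
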